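\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\wH}{\widetilde H}

\begin{document}

\title{The universal Picard varieties in genus eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\geq 12$, the universal Picard varieties of degrees $d$ and $d'$ over the moduli space of curves $M_g$ are known to be birational only if $d'\equiv\pm d \bmod 2g-2$, and all birational maps between them are the obvious ones. We determine all birational maps in genus eleven, where both statements turn out to fail. The universal Picard varieties of degrees $2$ and $6$ are birational, as are those of degrees $3$ and $7$, and there are no further coincidences. In degrees $0$, $4$, and $5$ there are birational involutions that do not descend to $M_{11}$.
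\end{abstract}

\maketitle

\section{Introduction}

Let $P_{d,g}\to M_g$ be the universal Picard variety over $\CC$, with $g\geq3$. It parametrises pairs $(C,L)$ of a smooth projective curve $C$ of genus $g$ and an invertible sheaf $L$ of degree $d$ on $C$. For every $n\in\ZZ$ and either choice of sign there is an isomorphism
\begin{equation}\label{eqn:standard}
P_{d,g}\to P_{\pm d+n(2g-2),g},\quad (C,L)\mapsto (C,L^{\pm1}\otimes\omega_C^n).
\end{equation}
We call these maps \emph{standard}. The birational classification of the universal Picard varieties asks which of the remaining $g$ varieties $P_{0,g},\ldots,P_{g-1,g}$ are birational to each other, and by which maps.

\smallskip

In large genus the answer is known. Bini, Fontanari, and Viviani \cite{BFV} proved that every birational map $P_{d,g}\dashrightarrow P_{d',g}$ is standard if $g\geq22$, and also if $g\geq12$ and $d-g+1$ is prime to $2g-2$. Casalaina-Martin, Kass, and Viviani \cite{CKV} removed the condition on $d$. The argument identifies the projection to $M_g$ with the Iitaka fibration. It breaks down for $g\leq 11$, where the Kodaira dimension is smaller than $\dim M_g$, see also Farkas--Verra \cite{FV}.

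\smallskip

The purpose of this note is to solve the problem for $g=11$. The answer shows that the bound $g\geq12$ is sharp. From now on we write $P_d=P_{d,11}$.

\begin{thm}\label{thm:main}
Let $0\leq d<d'\leq10$. Then $P_d$ and $P_{d'}$ are birational if and only if
$$(d,d')=(2,6)\quad\text{or}\quad(d,d')=(3,7).$$
For $0\leq d\leq 10$, the group of birational automorphisms of $P_d$ is
$$\Bir(P_d)\simeq\begin{cases}(\ZZ/2\ZZ)^2&\text{if }d=0,\\ \ZZ/2\ZZ&\text{if }d=4,5,10,\\ \{1\}&\text{otherwise.}\end{cases}$$
\end{thm}

Thus, the universal Picard varieties in genus eleven fall into nine birational classes rather than eleven. Standard involutions exist only for $d=0$ and $d=10$, so $P_0$, $P_4$, and $P_5$ have non-standard ones. None of the non-standard maps sends the general fibre over $M_{11}$ to a fibre.

\smallskip

The proof consists of two steps, which are put together in \S\ref{sec:proof}.
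\begin{enumerate}
\item[(i)] Birational maps $P_d\dashrightarrow P_{d'}$ are in bijection with certain isometries of one fixed lattice of rank three. This is shown in \S\ref{sec:maps}.
\item[(ii)] These isometries can be listed. This is done in \S\ref{sec:isom}.
\end{enumerate}

\smallskip

Step (i) combines Mukai's description of $M_{11}$ by K3 surfaces \cite{Mukai}, which was applied to the universal Jacobian by Farkas and Verra \cite{FV}, with the Torelli theorem for hyperk\"ahler manifolds in the form given by Markman \cite{Markman}. In step (ii) we use the description of the movable cone by Bayer and Macr\`i \cite{BM}. On a single K3 surface, relative Picard varieties of different degrees have been compared through the Hodge structures of their hyperk\"ahler compactifications in \cite[\S4]{HM} and \cite{MM}. For the role of the two boundary rays of the movable cone in the analogous question for Hilbert schemes, see \cite{MMY}.

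\section{Review: Curves of genus eleven}

We collect the two facts about genus eleven that will be needed and explain what replaces the projection to $M_g$.

\subsection{The Kodaira dimension}\label{sec:Kodaira}
For every $d\in\ZZ$, a smooth projective model of $P_d$ has Kodaira dimension
\begin{equation}\label{eqn:kappa}
\kappa(P_d)=19.
\end{equation}
This is proved in \cite{FV} for $d=11$, in \cite{BFV} for $d$ prime to $20$, and in \cite{CKV} in general. Note that $\dim P_d=41$ and $\dim M_{11}=30$.

\subsection{Via K3 surfaces}\label{sec:K3}
Consider the $19$-dimensional moduli space of primitively polarised K3 surfaces $(S,h)$ with $h^2=20$. Let $F$ be the open subset over which $(S,h)$ has no non-trivial automorphisms and all curves in $|h|\simeq\PP^{11}$ are integral. It carries a universal family and contains all surfaces of Picard number one. The pairs $(S,C)$ with $S\in F$ and $C\in|h|$ form a $\PP^{11}$-bundle over $F$. According to Mukai \cite{Mukai}, the map $(S,C)\mapsto C$ is a birational map from this bundle to $M_{11}$.

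\smallskip

For $S\in F$, let $M_S(d)$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,h,d-10)$. Its points are the torsion free sheaves of rank one and degree $d$ on the curves $C\in|h|$. It is a projective hyperk\"ahler manifold of ${\rm K3}^{[11]}$-type \cite{Yoshioka}, and the support map
$$\pi\colon M_S(d)\to|h|$$
is a Lagrangian fibration. The moduli spaces $M_S(d)$ are the fibres of a smooth projective morphism $\km_d\to F$. By Mukai's theorem, $\km_d$ is birational to $P_d$. In particular, $\CC(F)$ is an algebraically closed subfield of $\CC(P_d)$ in the relative sense.

\begin{lem}\label{lem:descend}
Every birational map $\varphi\colon \km_d\dashrightarrow\km_{d'}$ descends to a birational automorphism of $F$. It therefore restricts to a birational map $M_S(d)\dashrightarrow M_{S'}(d')$ for general $S\in F$.
\end{lem}

\begin{proof}
Choose a smooth projective compactification of $\km_d$. A pluricanonical form on it restricts to a section of a power of the canonical bundle of $M_S(d)$, which is trivial. Hence, the quotient of two pluricanonical forms of the same degree is constant on the fibres over $F$, and so belongs to $\CC(F)$. By (\ref{eqn:kappa}), these quotients generate a field of transcendence degree $19=\dim F$. Thus, $\CC(F)$ is the algebraic closure of this field in $\CC(P_d)$, a description that is preserved by $\varphi$.
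\end{proof}

\section{Birational geometry of the fibres}\label{sec:fibres}

In this section we state the results on the hyperk\"ahler manifolds $M_S(d)$ in the form in which we use them.

\subsection{The Mukai lattice}
Let $\wH(S)=H^0(S,\ZZ)\oplus H^2(S,\ZZ)\oplus H^4(S,\ZZ)$ be the Mukai lattice with its Hodge structure of weight two. It is even and unimodular. Writing $(r,c,s)$ for $(r,ch,s)$, we view the lattice
$$N=\ZZ^3,\qquad \big((r,c,s).(r',c',s')\big)=20cc'-rs'-r's,$$
as a sublattice of $\wH(S)$. As $S$ varies in $F$, it forms a constant sub-local system. If $S$ has Picard number one, then $N$ is the algebraic part of $\wH(S)$. We put
$$v_d=(0,1,d-10)\quad\text{and}\quad f=(0,0,-1),$$
so that $v_d^2=20$ and $f^2=(f.v_d)=0$.

By work of Mukai, O'Grady, and Yoshioka, see \cite{Yoshioka}, there is a natural Hodge isometry
\begin{equation}\label{eqn:theta}
\wH(S)\supset v_d^\perp\simeq H^2(M_S(d),\ZZ).
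\end{equation}
It is given by the Mukai vector of a quasi-universal sheaf and is, therefore, an isomorphism of local systems over $F$. We normalise its sign so that $f$ corresponds to the nef class $\pi^\ast\mathcal{O}(1)$.

\subsection{The movable cone}\label{sec:mov}
The lattice $v_d^\perp\cap N$ has signature $(1,1)$. Let $\Pos_d\subset (v_d^\perp\cap N)\otimes\RR$ be the closed positive cone that contains $f$. We call $a\in N$ a \emph{wall class} for $d$ if
\begin{equation}\label{eqn:walls}
a^2=-2\ \text{ and }\ (a.v_d)=0,\qquad\text{or}\qquad a^2=0\ \text{ and }\ (a.v_d)\in\{\pm1,\pm2\}.
\end{equation}
The orthogonal projection of a wall class to $v_d^\perp$ has negative square. So, $a^\perp$ meets $\Pos_d$ in an interior ray.

Assume that $S$ has Picard number one. By \cite[Thm.\ 12.3]{BM}, the closed movable cone of $M_S(d)$ is one of the chambers into which these rays divide $\Pos_d$. Since it contains the boundary class $f$, it is the chamber adjacent to $f$. In particular, it does not depend on $S$, and we denote it by $\Mov_d$.

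\subsection{The Torelli theorem}
The following is a special case of results of Verbitsky and Markman.

\begin{thm}\label{thm:Torelli}
Let $S,S'\in F$ have Picard number one. Then the action on second cohomology defines a bijection between the birational maps $M_S(d)\dashrightarrow M_{S'}(d')$ and the Hodge isometries
$$g\colon \wH(S)\to\wH(S')\quad\text{with}\quad g(v_d)=\pm v_{d'}\quad\text{and}\quad g(\Mov_d)=\Mov_{d'}.$$
\end{thm}

\begin{proof}
By \cite[Thm.\ 9.8]{Markman}, an isometry $v_d^\perp\simeq v_{d'}^\perp$ is a parallel transport operator if and only if it preserves the orientation and extends to the Mukai lattices. A Hodge isometry preserves the orientation precisely when it preserves the positive cones. Furthermore, a parallel transport Hodge isometry is induced by a birational map if and only if it identifies the movable cones, and every birational map induces such an isometry, see \cite[Thm.\ 1.6 and \S\S5--6]{Markman}.

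It remains to check uniqueness in both directions. The extension to $\wH(S)$ is unique, as the reflection in a primitive vector of square $20$ does not preserve a unimodular lattice. A birational automorphism acting trivially on $H^2$ fixes an ample class and is thus biregular. On a manifold of ${\rm K3}^{[n]}$-type it is then the identity, by \cite[Prop.\ 10]{Beauville} and \cite[Thm.\ 2.1]{HT}.
\end{proof}

\section{From birational maps to isometries}\label{sec:maps}

We now pass from the fibres to the total spaces. Two points need care: the K3 surface is allowed to change, and a birational map between very general fibres is a priori only defined over a finite cover of $F$.

\subsection{Changing the surface}

\begin{definition}
We denote by $A(d,d')$ the set of all $\gamma\in\Orth(N)$ with $\gamma(v_d)=\pm v_{d'}$ and $\gamma(\Mov_d)=\Mov_{d'}$.
\end{definition}

If $S$ and $S'$ have Picard number one, then the isometry $g$ associated with a birational map $M_S(d)\dashrightarrow M_{S'}(d')$ restricts to an element $g|_N\in A(d,d')$. We call it the \emph{type} of the map. Observe that it suffices to assume that $S$ has Picard number one, for birational hyperk\"ahler manifolds have the same Picard number.

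\begin{lem}\label{lem:fibre}
Let $S\in F$ have Picard number one and let $\gamma\in A(d,d')$. Then there is exactly one pair consisting of a point $S'\in F$ and a birational map $M_S(d)\dashrightarrow M_{S'}(d')$ of type $\gamma$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:Torelli}, we have to show that there is a unique pair $(S',g)$, where $g\colon\wH(S)\to\wH(S')$ is a Hodge isometry extending $\gamma$.

Let $U\subset N$ be the hyperbolic plane spanned by $(1,0,0)$ and $f$. The orthogonal complement $\Lambda$ of $\gamma^{-1}(U)$ in $\wH(S)$ is even and unimodular of signature $(3,19)$. It carries a Hodge structure of K3 type whose algebraic part is generated by the class $\gamma^{-1}(0,1,0)$ of square $20$. By the surjectivity of the period map, there is a Hodge isometry $\Lambda\simeq H^2(S',\ZZ)$ for a K3 surface $S'$. After changing its sign if necessary, it maps $\gamma^{-1}(0,1,0)$ to the ample generator. Its direct sum with $\gamma\colon\gamma^{-1}(U)\to U$ is the required $g$.

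If $(S_1',g_1)$ and $(S_2',g_2)$ are two such pairs, then $g_2\circ g_1^{-1}$ is the identity on $N$. By the global Torelli theorem, it is induced by an isomorphism of polarised K3 surfaces $S_1'\simeq S_2'$. So the two surfaces define the same point of $F$. Since they have no automorphisms, the two pairs coincide.
\end{proof}

\subsection{Descent to the universal family}

\begin{prop}\label{prop:bij}
Taking the type of the restriction to a very general fibre over $F$ defines a bijection
$$\{\,\varphi\colon P_d\dashrightarrow P_{d'}\ \text{\rm birational}\,\}\longrightarrow A(d,d'),$$
which is compatible with composition.
\end{prop}

\begin{proof}
We first show that the type is constant in families. Let $B$ be an irreducible variety with a morphism $b\mapsto (S_b,S_b')$ to $F\times F$. Assume we are given a flat family of graphs of birational maps
$$\varphi_b\colon M_{S_b}(d)\dashrightarrow M_{S'_b}(d'),\quad b\in B,$$
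and that $S_{b_0}$ has Picard number one for some $b_0$. The classes of the graphs are locally constant. Hence, by (\ref{eqn:theta}), the maps $\varphi_{b\ast}$ define an isomorphism of local systems $v_d^\perp\simeq v_{d'}^\perp$ on $B$. We extend it to the rational Mukai lattices by sending $v_d$ to $\pm v_{d'}$, with the sign that occurs at $b_0$. At $b_0$ this extension preserves $N$, which is a constant sub-local system on both sides. It therefore restricts to the same element of $\Orth(N)$ at all points of $B$. Thus, all $\varphi_b$ with $S_b$ of Picard number one have the same type.

By Lemma \ref{lem:descend} and generic flatness, a birational map $\varphi\colon P_d\dashrightarrow P_{d'}$ defines such a family over a dense open subset $B\subset F$. So the map in the proposition is well defined and compatible with composition. It is injective, because by Lemma \ref{lem:fibre} the type determines $\varphi$ on the very general fibre.

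\smallskip

For the surjectivity, fix $\gamma\in A(d,d')$. In the relative Hilbert scheme of
$$\km_d\times\km_{d'}\to F\times F,$$
the graphs of birational maps form a countable union of irreducible locally closed subvarieties. Choose $S\in F$ of Picard number one outside the images of all those subvarieties that do not dominate the first factor $F$. Lemma \ref{lem:fibre} provides a birational map of type $\gamma$ with source $M_S(d)$. Its graph lies in one of the subvarieties, say $B$, and $B$ dominates $F$ by our choice of $S$.

By the first paragraph, every point of $B$ above a surface of Picard number one is a map of type $\gamma$. By the uniqueness in Lemma \ref{lem:fibre}, the very general fibre of $B\to F$ thus consists of one point. Hence, $B\to F$ is birational, and the universal graph over $B$ defines a rational map $\km_d\dashrightarrow\km_{d'}$ of type $\gamma$. Applied to $\gamma^{-1}$, the uniqueness in Lemma \ref{lem:fibre} shows that the second projection $B\to F$ is injective on the points of Picard number one. As $\dim B=\dim F$, it is birational as well. So our rational map is birational on the base and on the general fibre, and hence birational.
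\end{proof}

\subsection{The standard maps}

\begin{lem}\label{lem:standard}
A birational map $P_d\dashrightarrow P_{d'}$ is standard if and only if its type fixes $f$.
\end{lem}

\begin{proof}
An isometry $\gamma\in\Orth(N)$ fixing $f$ sends $(1,0,0)$ to an isotropic vector with first coordinate one, i.e.\ to $(1,n,10n^2)$ for some $n\in\ZZ$. It is then determined up to a sign on the orthogonal complement of $(1,0,0)$ and $f$. Hence, $\gamma=T^n$ or $\gamma=T^n\circ D$, where
$$T(r,c,s)=(r,c+r,s+20c+10r)\quad\text{and}\quad D(r,c,s)=(r,-c,s).$$
We have $T(v_d)=v_{d+20}$ and $D(v_d)=-v_{20-d}$. Therefore, the number of elements of $A(d,d')$ fixing $f$ is at most the number of ways to write $d'=\pm d+20n$.

The latter is the number of standard maps $P_d\to P_{d'}$. These maps are pairwise distinct, and they commute with the support maps, so their types fix $f$. The assertion now follows from Proposition \ref{prop:bij}.
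\end{proof}

\begin{remark}\label{rem:fibres}
A birational map that sends the general fibre of $P_d\to M_{11}$ to a fibre of $P_{d'}\to M_{11}$ respects the Lagrangian fibrations $\pi$. So its type fixes $f$, and it is standard.
\end{remark}

\section{The isometries}\label{sec:isom}

It remains to find the elements of $A(d,d')$ that do not fix $f$. Throughout this section $0\leq d\leq 10$, and we put $e=10-d$. Then
\begin{equation}\label{eqn:pairing}
\big(v_d.(r,c,s)\big)=20c+er\quad\text{and}\quad \big(f.(r,c,s)\big)=r.
\end{equation}

\subsection{The second isotropic ray}
A vector $(r,c,s)\in N$ is isotropic if and only if $rs=10c^2$. If it is also primitive, then $r$ and $s$ are coprime, because $10$ is square free. Hence, every primitive isotropic vector is of the form
\begin{equation}\label{eqn:isotropic}
\pm(mp^2,\,pq,\,nq^2)\quad\text{with}\quad m,n>0,\quad mn=10,\quad p,q\in\ZZ.
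\end{equation}

The cone $\Pos_d$ is spanned by $f$ and by a second primitive isotropic vector $w_d$, namely the primitive vector on the ray through $(40,-2e,e^2)$. Its first and last coordinates are coprime, so there is a vector $u\in N$ with $(u.w_d)=\pm1$. We define $d^\ast\in\{0,\ldots,10\}$ by
\begin{equation}\label{eqn:dstar}
d^\ast\equiv\pm\big(10+(v_d.u)\big)\bmod 20.
\end{equation}
The next lemma shows in particular that $d^\ast$ does not depend on $u$.

\begin{lem}\label{lem:second}
Let $0\leq d'\leq 10$. There exists an isometry $\gamma\in\Orth(N)$ with $\gamma(w_d)=f$ and $\gamma(v_d)=\pm v_{d'}$ if and only if $d'=d^\ast$.
\end{lem}

\begin{proof}
Assume $\gamma$ exists. Then the first coordinate of $\gamma(u)$ is $(f.\gamma(u))=(w_d.u)=\pm1$. By (\ref{eqn:pairing}),
$$(v_d.u)=\pm(v_{d'}.\gamma(u))\equiv\pm(10-d')\bmod 20,$$
and hence $d'=d^\ast$.

Conversely, choose $u$ with $(u.w_d)=1$. After subtracting $(u^2/2)\,w_d$, we may assume that $u$ is isotropic. Then $u$ and $w_d$ span a hyperbolic plane, and its orthogonal complement in $N$ is generated by a vector $h'$ of square $20$. The vector $v_d$ also has square $20$ and lies in $w_d^\perp=\ZZ h'\oplus\ZZ w_d$. So, after changing the sign of $h'$ if necessary, we have $v_d=h'+kw_d$ for some $k\in\ZZ$. The isometry
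$$u\mapsto(1,0,0),\quad h'\mapsto(0,1,0),\quad w_d\mapsto f$$
sends $v_d$ to $v_{10-k}$. Composing it with the isometries $T$ and $D$ from the proof of Lemma \ref{lem:standard}, we can bring the index into the range $\{0,\ldots,10\}$. By the first part, the index is then $d^\ast$.
\end{proof}

The following table lists $w_d$, a vector $u$ with $(u.w_d)=-1$, and the resulting value of $d^\ast$.
\begin{equation}\label{eqn:table}
\begin{array}{c|c|c|c|c}
d&w_d&u&(v_d.u)&d^\ast\\ \hline
0&(2,-1,5)&(1,0,-2)&10&0\\
1&(40,-18,81)&(1,0,-2)&9&1\\
2&(5,-2,8)&(2,0,-3)&16&6\\
3&(40,-14,49)&(9,0,-11)&63&7\\
4&(10,-3,9)&(-1,0,1)&-6&4\\
5&(8,-2,5)&(-3,0,2)&-15&5\\
6&(5,-1,2)&(-2,0,1)&-8&2\\
7&(40,-6,9)&(9,0,-2)&27&3\\
8&(10,-1,1)&(1,0,0)&2&8\\
9&(40,-2,1)&(1,0,0)&1&9\\
10&(1,0,0)&(0,0,1)&0&10
\end{array}
\end{equation}

\subsection{Walls}
Next, we decide when $w_d$ lies in the movable cone.

\begin{lem}\label{lem:walls}
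One has $\Mov_d=\Pos_d$ if and only if $d\notin\{1,8,9,10\}$.
\end{lem}

\begin{proof}
By \S\ref{sec:mov}, we have to determine the degrees for which a wall class exists.

Suppose $a=(r,c,s)$ satisfies $a^2=-2$ and $(a.v_d)=0$, i.e.\ $rs=10c^2+1$ and $20c+er=0$. By the first equation $r$ is prime to $20c$, and by the second it divides $20c$. Hence, $r=\pm1$ and $e\equiv0\bmod 20$, that is, $d=10$. For $d=10$, the vector $(1,0,1)$ is indeed a wall class.

Now suppose that there is an isotropic wall class. Then there is a primitive one, which we write as in (\ref{eqn:isotropic}). Its pairing with $v_d$ is
$$\pm\, p\,(20q+emp).$$
This is divisible by four if $p$ is even. So it can only be $\pm1$ or $\pm2$ if $p=\pm1$ and $em\equiv\pm1,\pm2\bmod 20$. The congruence excludes $m=5$ and $m=10$. For $m=1$ it gives $e\in\{1,2\}$, and for $m=2$ it gives $e\in\{1,9\}$. Thus, $d\in\{1,8,9\}$. Conversely, $(1,0,0)$ is a wall class for $d=8$ and $d=9$, and $(2,-1,5)$ is one for $d=1$.
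\end{proof}

\begin{prop}\label{prop:nonstandard}
Let $0\leq d,d'\leq10$. Then $A(d,d')$ contains an element that does not fix $f$ if and only if
$$d\in\{0,2,3,4,5,6,7\}\quad\text{and}\quad d'=d^\ast.$$
\end{prop}

\begin{proof}
Let $\gamma\in A(d,d')$. Then $\gamma^{-1}(f)$ is a primitive isotropic vector in $\Mov_d$. If it is not $f$, then it is $w_d$. In this case $\Mov_d=\Pos_d$, and Lemmas \ref{lem:second} and \ref{lem:walls} give the two conditions.

Conversely, assume the conditions hold and take $\gamma$ as in Lemma \ref{lem:second}. It maps $\Pos_d$ onto $\Pos_{d'}$, since it sends $w_d$ to $f$. It also identifies the wall classes for $d$ with those for $d'$, so by Lemma \ref{lem:walls} there are none on either side. Hence, $\gamma(\Mov_d)=\Mov_{d'}$.
\end{proof}

\begin{ex}\label{ex:explicit}
Here are the two isometries that change the degree. The assignment
$$(1,0,0)\mapsto(-8,2,-5),\quad (0,1,0)\mapsto(-40,9,-20),\quad f\mapsto(5,-1,2)$$
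sends $v_2=(0,1,0)+8f$ to $v_6$. The assignment
$$(1,0,0)\mapsto(-49,7,-10),\quad (0,1,0)\mapsto(280,-41,60),\quad f\mapsto(40,-6,9)$$
sends $v_{17}=(0,1,0)-7f$ to $v_7$. They are the types of birational maps $P_2\dashrightarrow P_6$ and $P_{17}\dashrightarrow P_7$, where $P_{17}\simeq P_3$ by a standard map.
\end{ex}

\section{Conclusion}

We assemble the proof and then comment on the geometry of the new maps and on smaller genera.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $0\leq d<d'\leq10$. There are no standard maps $P_d\to P_{d'}$. So, by Proposition \ref{prop:bij} and Lemma \ref{lem:standard}, the two varieties are birational if and only if $A(d,d')$ contains an element that does not fix $f$. According to Proposition \ref{prop:nonstandard} and the table (\ref{eqn:table}), this happens exactly for $(d,d')=(2,6)$ and $(d,d')=(3,7)$.

Proposition \ref{prop:bij} also gives $\Bir(P_d)\simeq A(d,d)$. An element of $A(d,d)$ permutes $f$ and $w_d$ and sends $v_d$ to $\pm v_d$. These three vectors span $N$ rationally, so $A(d,d)$ is a subgroup of $(\ZZ/2\ZZ)^2$. The stabiliser of $f$ consists of the standard automorphisms. It has order two for $d\in\{0,10\}$ and is trivial otherwise. By Proposition \ref{prop:nonstandard} and the table, its index is two for $d\in\{0,4,5\}$ and one otherwise. This yields the groups in the theorem.\qed

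\subsection{The induced map on K3 surfaces}
The non-standard maps need not preserve the K3 surface containing the curve. For a map with source $P_d$, the proof of Lemma \ref{lem:fibre} identifies $H^2(S',\ZZ)$ with $w_d^\perp/\ZZ w_d$, where the orthogonal complement is taken in $\wH(S)$. So $S'$ is the moduli space of stable sheaves on $S$ with Mukai vector $w_d$. For $d=0$ and $d=6$, the vectors are $(2,-h,5)$ and $(5,-h,2)$. In both cases, $S'$ is the unique Fourier--Mukai partner of the very general $S$ that is not isomorphic to $S$, see \cite{HLOY}.

\subsection{Smaller genera}
Together with \cite{BFV,CKV}, Theorem \ref{thm:main} settles the birational classification for all $g\geq11$. Our method does not apply to $g\leq10$. The general curve of genus ten does not lie on a K3 surface, and $P_{d,10}$ has Kodaira dimension zero. For $g\leq9$ the Kodaira dimension is $-\infty$, and the K3 surface containing a general curve is not unique. In both situations Lemma \ref{lem:descend} has no analogue, and we leave these cases open.

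\end{document}
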